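# Maximally supersymmetric vacua of $N=5,6$, 3D gauged supergravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the gaugings of three-dimensional $N=5$ supergravity that admit a maximally supersymmetric vacuum, and those of $N=6$ supergravity that admit a maximally supersymmetric $AdS_3$ vacuum. The number of matter multiplets is arbitrary, and nothing is assumed about the gauge group. Every such embedding tensor is a sum of explicit blocks, obtained from simple Lie superalgebras, their complexifications and certain double extensions. The known $SO(5)\ltimes\mathbf T^{10}$ theory is the first member of an infinite family with $(5,0)$ vacua, which we determine completely. Every compact simple group occurs as a Yang–Mills factor of a theory with a $(4,1)$ vacuum. For $N=6$, gauging one more translation turns the $SO(6)\ltimes\mathbf T^{15}$ theory into a theory with a $(6,0)$ $AdS_3$ vacuum.

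## 1. Introduction

Vector fields enter three-dimensional gauged supergravity through Chern–Simons terms, so their number is not fixed by the field content. A gauging is any solution of a linear and a quadratic constraint on the embedding tensor [1]. The solutions include non-semisimple groups, which describe Yang–Mills theories and are the ones produced by dimensional reduction [2]. For holography, one would like to know which solutions have a maximally supersymmetric $AdS_3$ vacuum.

For $N=5,6$, this question has been studied one gauge group at a time. Compact gaugings were given in [1], and $N=6$ examples with up to four multiplets were analysed in [3]. Chatrabhuti, Karndumri and Ngamwatthanakul [4] studied the $N=5$ theory with scalar manifold $USp(4,k)/USp(4)\times USp(k)$ for $k=2,4$. They found an $SO(5)\ltimes\mathbf T^{10}$ gauging with a $(5,0)$ vacuum. In its $N=6$ analogue they found only a domain wall. The closest systematic study we know is that of Deger, Eloy and Samtleben [5], which treats $(8,0)$ vacua of the $N=8$ theory with at most eight multiplets.

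In this work we answer the question for $N=5,6$, for all $k$, all gauge groups and all chiralities. The result is the theorem of section 4.2. Its proof uses two known ideas. The first is the relation between embedding tensors and Lie superalgebras, which classifies superconformal Chern–Simons theories with definite metric [6–8]. The second is double extension [9, 10], which was applied to Lorentzian 3-Lie algebras in [11]. The additional observation is that a supersymmetric vacuum is a maximal positive subspace closed under the triple bracket. Such a subspace supplies a complementary subsystem for every isotropic ideal, and positivity then determines the remaining data.

The paper is organized as follows. Section 2 puts the constraints and the vacuum condition in algebraic form. Section 3 treats reductive gauge groups. Section 4 constructs the non-semisimple gaugings and proves completeness. Sections 5 and 6 give the resulting lists of chiral vacua. The appendices contain the supergravity formulae and the representation theory that we need.

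## 2. $N=5,6$ gauged supergravity in three dimensions

### 2.1 Embedding tensors

Let $V$ be a complex vector space with a symplectic form $\omega$ and an antilinear map $J$ such that
$$J^2=-1,\qquad \omega(Ju,Jv)=\overline{\omega(u,v)}.$$
Then $h(u,v)=\omega(u,Jv)$ is Hermitian. The *rank* of a $J$-stable subspace is half its complex dimension, and we count signatures in these units. The *index* is the rank of a maximal positive subspace.

For $N=5$, $V$ is the defining representation of $USp(4,k)$, with signature $(2,k/2)$. For $N=6$, $V=E\oplus JE$, where $E$ is the defining representation of $SU(4,k)$. The signature is then $(4,k)$, and we assign degrees $\pm1$ to $E$ and $JE$.

The embedding tensor is a four-linear form, real with respect to $J$, with
$$\Theta(u,v,w,z)=\Theta(v,u,w,z)=\Theta(w,z,u,v).$$
The linear constraint is [1, 7]
$$\Theta(u,v,w,z)+\Theta(v,w,u,z)+\Theta(w,u,v,z)=0.\tag{2.1}$$
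The gauge generators $[u,v]$ are defined by $\omega([u,v]w,z)=\Theta(u,v,w,z)$. The quadratic constraint says that they preserve $\Theta$. For $N=6$ we also require $[E,E]=0$. The generators then lie in $u(4,k)$, and the usual embedding tensor is obtained by removing traces, as shown in appendix A.

We call a solution $(V,\Theta)$ of any signature a *system*. It defines a Lie superalgebra
$$\mathfrak g=\mathfrak g_{\bar0}\oplus V,\qquad \mathfrak g_{\bar0}=[V,V]\subset sp(V),$$
whose odd Jacobi identity is (2.1). This superalgebra is *metric*: it has a nondegenerate even invariant supersymmetric form, given by $\omega$ on $V$ and by $\langle[u,v],[w,z]\rangle=\Theta(u,v,w,z)$. It has no nonzero purely even ideal, since $\mathfrak g_{\bar0}$ acts faithfully.

The map $J$ extends to an antilinear automorphism $\sigma$ whose square is the parity. Its fixed points form the real gauge algebra. Subspaces, ideals and actions will be compatible with $\sigma$ unless we call them *complex*. For $N=6$ everything is also graded, with even elements in degree $0$ and odd elements in degrees $\pm1$.

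A nondegenerate $\mathfrak g_{\bar0}$-submodule $U\subset V$ splits off as a summand of the system. Indeed $\Theta(\cdot,\cdot,U,U^\perp)=0$, and (2.1) then removes the other mixed components. A definite system is therefore a sum of an *abelian* part, on which $\Theta=0$, and irreducible non-abelian summands.

### 2.2 Supersymmetric vacua

A point of the scalar manifold is a maximal positive subspace $P\subset V$. By appendix A, it preserves all supersymmetries exactly when $\Theta(P,P,P,P^\perp)=0$, that is,
$$[[P,P],P]\subset P.\tag{2.2}$$
In any system, we call a maximal positive subspace satisfying (2.2) a *vacuum*. It is itself a positive system.

**Lemma 1.** *A sum of systems $\bigoplus V_j$ has a vacuum if and only if every $V_j$ has one. Given a vacuum $P$ of the sum, one can choose vacua $P_j\subset V_j$ such that $\bigoplus P_j$ has the same summands as $P$, up to positive rescalings of their forms.*

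*Proof.* A sum of vacua is a vacuum. Conversely, the projections $\pi_j:P\to V_j$ preserve triple brackets. The forms $h_j=\pi_j^*h$ are $[P,P]$-invariant. They are therefore block diagonal, and proportional to $h$ on each irreducible non-abelian summand.

Since $\sum h_j$ is positive, the indices of the $h_j$ on any summand add up to at least its rank. On the other hand, $\operatorname{ind}h_j\le\operatorname{ind}V_j$, and the latter indices add up to $\operatorname{rank}P$. All these inequalities are thus equalities. Let $P_j$ be the image of the $h_j$-positive non-abelian summands together with a maximal $h_j$-positive subspace of the abelian part. $\square$

For $N=6$ we assume from now on that the vacuum of the full theory is not abelian. This holds for every $AdS_3$ vacuum. A graded system of rank one is abelian by (2.1). Hence, in both theories and in every summand,
$$\text{the abelian part of the vacuum has rank at most }2.\tag{2.3}$$

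## 3. Compact, non-compact and complex gauge groups

We use Kac's classification of simple Lie superalgebras [12] and the following theorem [12, 13]. Here $\Lambda_n$ is the Grassmann algebra on $n$ generators and $\mathfrak m$ is its maximal ideal.

> Let $A$ be a finite-dimensional non-abelian complex Lie superalgebra with no proper nonzero ideal invariant under all derivations. Then $A\cong S\otimes\Lambda_n$ with $S$ simple, and $\operatorname{Der}A=(\operatorname{Der}S\otimes\Lambda_n)\rtimes\operatorname{Der}\Lambda_n$.

Suppose that $V$ is indecomposable and $\mathfrak g$ has no nonzero isotropic ideal. The second condition is automatic when $V$ is definite. Every ideal is then nondegenerate, so there is no proper nonzero ideal. Even derivations, such as the grading, preserve $S\otimes\mathfrak m$. It follows that $\mathfrak g$ is abelian, simple, or $S\oplus\sigma S$ with $S$ simple. In the abelian case $V$ has rank one and either sign, and we call it an **ungauged block**.

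If $S$ is graded, or if the index is at most two, $S$ must be basic classical. In the graded case, simplicity makes $S_{\pm1}$ irreducible, so $S$ is classical. The strange series and the series $W,S,\tilde S$ have no invariant symplectic form on their odd parts. For $H(n)$, $n\geq5$, let $\mathfrak n$ be the radical of the even part. The last nonzero space $\mathfrak n^jS_{\bar1}$ is canonical, isotropic and of dimension at least $n$, which is too large for index two.

### 3.1 Simple blocks

The **simple blocks** are listed in table 1. Each has an arbitrary nonzero real overall coupling.

| $\mathfrak g$ | gauge algebra | signature | a vacuum $P_0$ |
|---|---|---|---|
| $osp(p+q\vert2r+2s)$ | $so(p,q)\oplus usp(2r,2s)$ | $(pr+qs,\ ps+qr)$ | $osp(p\vert2r)\oplus osp(q\vert2s)$ |
| $osp(2p\vert2r)$ | $so^*(2p)\oplus sp(2r,\mathbb R)$ | $(pr,pr)$ | $sl(p\vert r)$ |
| $sl(p+q\vert r+s)$ | $s(u(p,q)\oplus u(r,s))$ | $(pr+qs,\ ps+qr)$ | $sl(p\vert r)\oplus sl(q\vert s)$ |
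| $sl(2p\vert r)$ | $su^*(2p)\oplus sl(r,\mathbb R)\oplus\mathbb R$ | $(pr,pr)$ | $osp(r\vert2p)$ |
| $D(2,1;\alpha)$ | $so(p,4-p)\oplus su(2)$, $p\le2$ | $(p,4-p)$ | $osp(p\vert2)$ |
| $psl(2\vert2)$ | $so(1,3)$ | $(1,3)$ | abelian |
| $G(3)$, $F(4)$ | $g_2\oplus su(2)$, $so(7)\oplus su(2)$ | $(0,7)$, $(0,8)$ | $0$ |

*Table 1. A system is named by its superalgebra. The centre of $sl(n|n)$ is divided out, and factors with no odd part are omitted. For $N=6$, keep row 1 with $(p,q)=(2,0)$, row 2 with $p=1$, and rows 3 and 6.*

To derive the table, note that $\sigma$ selects a real form of $\mathfrak g_{\bar0}$ for which $V$ is quaternionic. Schur's lemma then fixes $J$ up to sign and equivalence.

- For $osp$, one tensor factor of $V$ must be real and the other quaternionic. This gives rows 1 and 2.
- For $sl$ with both even factors preserved by $\sigma$, the map $J$ exchanges or preserves the two halves of $V$. This gives rows 3 and 4.
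- For $D(2,1;\alpha)$, the possible real forms are $su(2)^3$, $sl(2,\mathbb C)\oplus su(2)$ and $sl(2,\mathbb R)^2\oplus su(2)$. The three $sl(2)$ couplings add up to zero.
- The non-compact forms of $G(3)$ and $F(4)$ have index at least three and are not graded.

It remains to consider $psl(n|n)$ with the even factors exchanged. The gauge algebra is $sl(n,\mathbb C)$ and the index is $n(n\pm1)/2$. The invariant form is proportional to $\operatorname{Im}\operatorname{tr}$, so it vanishes on compact subalgebras. Since $[P,P]$ is compact, any vacuum is abelian. By (2.3), only row 6 survives.

The listed vacua are easily exhibited. In rows 1–3, $P_0$ is the positive eigenspace of the product of the standard Cartan involutions, which is an automorphism. In row 4 it is the odd part of an orthosymplectic subalgebra, defined by a definite form of suitable sign on $\mathbb R^r$. In rows 5 and 6 it is the fixed space of $SO(4-p)$ and $SO(3)$, respectively. Each $P_0$ is invariant under a maximal compact subalgebra.

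The blocks of index zero are the compact gaugings of [6–8]. Sums of blocks are admissible with independent couplings. In particular, $USp(2)\times USp(4,2)$ and $USp(2)^2\times USp(2,2)$ can be gauged for $k=4$, although they were excluded in [4].

The positive entries of table 1 give all possible systems $P$. Their supersymmetry is computed in appendix A.

| $N$ | $P$ | supersymmetry |
|---|---|---|
| 5 | $osp(1\vert4)$ | $(5,0)$ |
| 5 | $osp(1\vert2)\oplus osp(1\vert2)$ | $(4,1)$ |
| 5 | $osp(2\vert2)\cong sl(2\vert1)$ | $(3,2)$ |
| 6 | $sl(4\vert1)$ | $(6,0)$, R-symmetry $SO(6)$ |
| 6 | $sl(3\vert1)\oplus{}$abelian | $(6,0)$, R-symmetry $U(3)$ |
| 6 | $osp(2\vert4)$ | $(5,1)$ |
| 6 | $sl(2\vert1)\oplus sl(2\vert1)$ | $(4,2)$ |
| 6 | $psl(2\vert2)$ | $(3,3)$ |

*Table 2. Chiralities are given up to exchange. In the $(4,1)$ and $(4,2)$ rows the summands have couplings $g,g'$, which may vanish, making that summand abelian. These vacua are Minkowski when $g+g'=0$. All others are $AdS_3$.*

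### 3.2 Complex blocks

Let $\mathfrak g=S\oplus\sigma S$. Both odd summands are $h$-isotropic, so a vacuum $P$ projects isomorphically onto each. This identifies both ideals with the superalgebra of $P$, and $P$ with the diagonal. Thus
$$\mathfrak g=S\oplus S,\qquad \sigma(a,b)=(\sigma b,\sigma a),\qquad
\langle\,,\rangle=\tfrac{1+i\eta}{2}\langle\,,\rangle_S\oplus\tfrac{1-i\eta}{2}\langle\,,\rangle_S ,\tag{3.1}$$
with $\eta\in\mathbb R$. Conversely, for any simple positive system and any $\eta$, the diagonal in (3.1) is a vacuum. We call these systems **complex blocks**. They are analogues of the $SO(8,\mathbb C)$ gauging of [14].

## 4. Non-semisimple gauge groups

### 4.1 Extended blocks

Let $P'\neq0$ be a positive system. Let $\mathfrak s$ be the Lie superalgebra generated by $P'$ subject to its triple brackets, and for $N=6$ to the vanishing of degrees $\pm2$. It is an even central extension of the superalgebra of $P'$. By [15], it is the direct sum of the simple superalgebras in $P'$, with $psl(2|2)$ replaced by $sl(2|2)$, and of a Heisenberg superalgebra for the abelian part.

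Let $\mathfrak s$ act by skew derivations on a metric Lie superalgebra $\mathfrak w$ with odd part $W$. The double extension $\mathfrak s\oplus\mathfrak w\oplus\mathfrak s^*$ is a metric Lie superalgebra [10]. Its form is the sum of the dual pairing, the form of $\mathfrak w$ and the form induced on $\mathfrak s$ by $P'$. Its odd part
$$X(P',\mathfrak w)=P'\oplus W\oplus P'^*$$
is therefore a system. For $p_i\in P'$, $u_i\in W$ and $z\in P'\oplus P'^*$, the nonzero components are
$$\begin{aligned}
\Theta(p_1,p_2,p_3,z)&=\omega([[p_1,p_2],p_3],z),\\
\Theta(p_1,p_2,u_1,u_2)&=\langle[p_1,p_2]u_1,u_2\rangle,\\
\Theta(p_1,u_1,p_2,u_2)&=\langle p_1u_1,p_2u_2\rangle,\\
\Theta(p_1,u_1,u_2,u_3)&=\langle p_1u_1,[u_2,u_3]\rangle,\\
\Theta(u_1,u_2,u_3,u_4)&=\langle[u_1,u_2],[u_3,u_4]\rangle .
\end{aligned}\tag{4.1}$$

One construction of $\mathfrak w$ needs some notation. Suppose $P'=P_a\oplus P_b$ with $P_a$ of rank one, and put $\mathfrak b=\mathfrak s_{\bar0}\oplus P_b$. A homomorphism $\rho:\mathfrak b\to S$ defines the coinduced algebra
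$$S_\rho=\operatorname{Hom}_{U(\mathfrak b)}(U(\mathfrak s),S)\cong S\otimes\Lambda_2 .$$
Evaluation at $1$ identifies its $\mathfrak s$-invariants with the centralizer $S^\rho$ of $\rho(\mathfrak b)$.

On $\Lambda_2$ itself, $P_b$ acts trivially and $P_a$ acts by
$$D_i=(1+\mu\,\theta^1\theta^2)\,\partial_i ,$$
where $\mu=0$ exactly when $P_a$ is abelian. The invariant integral is unique up to scale, with $\int\theta^1\theta^2=1$ and $\int1=-\mu$. Together with the invariant form of $S$, it makes $S_\rho$ metric. We write $\Lambda^1$ for the span of $\theta^1,\theta^2$.

An **extended block** is a system $X(P',\mathfrak w)$ in which $\mathfrak w$ is a possibly empty orthogonal sum of the following pieces, with at most one piece of type (c) or (d).

- **(a)** An abelian algebra which is a sum of nontrivial irreducible $\mathfrak s$-modules and has negative definite odd part. These modules are determined in appendix B.
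- **(b)** $S_\rho$, where $S$ is the complexification of a compact simple Lie algebra and $\rho$ is arbitrary. The sign of the form makes the odd part negative.
- **(c)** $S_\rho$, where $S$ has real form $sl(2,\mathbb R)$, $P_a$ is abelian and $\rho(\mathfrak b)\subset so(2)_{\mathbb C}$. The sign makes $P''=so(2)_{\mathbb C}\otimes\Lambda^1$ positive.
- **(d)** For $N=5$ and $P'=osp(1|2)$, the algebra $S_\rho$ with $S=osp(1|2)$ and $\rho=0$. The signs of the form and of $J$ on $S$ make $S_{\bar0}\otimes\Lambda^1$ negative and $P''=S_{\bar1}\otimes1$ positive.

Put $P''=0$ if neither (c) nor (d) occurs. Then $P=P'\oplus P''$ is maximal positive, and $P'$ is closed under triple brackets.

In case (d), $P''$ is an $\mathfrak s$-invariant subsystem of $W$. In case (c), $P''$ is abelian and is killed by $\mathfrak s_{\bar0}$, while $P'P''$ consists of invariants that commute with $P''$. In both cases, (4.1) vanishes whenever three arguments lie in $P'\cup P''$ and both summands occur among them. Hence $P$ is a vacuum.

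### 4.2 The classification

**Theorem.** *Let $k$ be arbitrary.*

1. *An $N=5$ gauging has a maximally supersymmetric vacuum if and only if it is a sum of ungauged, simple, complex and extended blocks.*
2. *Every $N=6$ gauging with a maximally supersymmetric $AdS_3$ vacuum is a sum of graded blocks of these four kinds. Conversely, every such sum has a maximally supersymmetric vacuum.*

*The indices of the blocks add up to $2$ for $N=5$ and to $4$ for $N=6$. The geometry and chirality of a vacuum are given by table 2.*

*Proof.* We have exhibited a vacuum in every block. By lemma 1 and section 3, it remains to treat an indecomposable system with a vacuum $P$ and a nonzero isotropic ideal. Choose a maximal isotropic ideal $\mathfrak i$, with odd part $I\neq0$.

**Step 1: the system is a double extension.** The subspace $P''=P\cap I^\perp$ is $[P,P]$-stable, so $P=P'\oplus P''$ as systems. Since $P^\perp$ is negative definite, $I\cap P^\perp=0$. Hence $P'$ pairs perfectly with $I$, and
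$$V=P'\oplus W\oplus I,\qquad W=(P'\oplus I)^\perp .$$
The space $P'\oplus I$ has split signature, so $P''$ is maximal positive in $W$.

The metric algebra $\mathfrak w=\mathfrak i^\perp/\mathfrak i$ has odd part $W$, and $\mathfrak s$ acts on it. Invariance of the form gives $[\mathfrak i,\mathfrak i^\perp]=0$. Thus $\Theta$ vanishes if one argument lies in $I$ and another in $I^\perp$. Closure of $P'$ gives $\Theta(P',P',P',W)=0$. The other components are (4.1), by the definition of $\Theta$. Therefore $V=X(P',\mathfrak w)$.

The image of $\mathfrak s$ and $\mathfrak i^\perp$ span $\mathfrak g$. By maximality of $\mathfrak i$, the algebra $\mathfrak w$ has no nonzero isotropic $\mathfrak s$-stable ideal. It is therefore an orthogonal sum of minimal $\mathfrak s$-stable ideals. Each is $A$ or $A\oplus\sigma A$, where the complex ideal $A$ is an abelian irreducible module or has the form $S\otimes\Lambda_n$. Purely even summands do not enter (4.1), and we discard them.

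Let $\pi$ be the projection onto a summand, or a sum of summands. We shall use two facts.

- **(F1)** The orthogonal complement of $\pi(P'')$ in its odd part is negative definite, because it is orthogonal to $P''$.
- **(F2)** The space $P'\pi(P'')$ consists of $\mathfrak s$-invariants, because $[P',[P',P'']]=0$.

If $P'$ or $P''$ has no abelian part, the Jacobi identity gives the stronger statement $[P',P'']=0$.

**Step 2: abelian summands.** A trivial odd summand would split off from $V$ by (4.1). A nontrivial irreducible module has no invariants. Then (F2) gives $P'\pi(P'')=0$, and so $\pi(P'')=0$. By (F1), the summand is of type (a).

**Step 3: $n=0$ does not occur.** By section 3, $S$ would be basic classical, so its odd derivations are inner [12]. Since $\mathfrak g$ is generated by odd elements, its action defines a surjective homomorphism onto the summand. Let $\mathfrak c$ be the kernel, and let $\mathfrak a\subset\mathfrak i^\perp$ be the preimage of the summand.

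The kernel contains the preimage of the complementary summand, so $\mathfrak c^\perp\subset\mathfrak a$. Also $\mathfrak c+\mathfrak a=\mathfrak g$, so $\mathfrak c^\perp\cap\mathfrak i=0$. By dimensions, $\mathfrak c^\perp$ maps isometrically onto the summand. It is a proper nondegenerate ideal of $\mathfrak g$, contrary to indecomposability.

**Step 4: $n=2$ and $A=\sigma A$.** Since $A$ is perfect, multiplication by $\Lambda_n$ can be moved across the invariant form. Thus
$$S\otimes\mathfrak m^i\perp S\otimes\mathfrak m^j\qquad(i+j>n).\tag{4.2}$$
If $A\neq\sigma A$, these two ideals are orthogonal, and $A_{\bar1}$ is $h$-isotropic. Note also that $\dim S_{\bar0}\geq3$.

For $N=5$, $W$ has index at most one, so its $h$-isotropic subspaces have complex dimension at most two. This excludes $A\ne\sigma A$. It excludes odd $n$, by considering $S_{\bar0}\otimes\mathfrak m^n$. It excludes even $n\geq4$, by considering the odd part of $S\otimes\mathfrak m^{n-1}$. So $n=2$. Finally, $S_{\bar1}\otimes\mathfrak m^2$ is isotropic, so $S$ is purely even or $osp(1|2)$.

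For $N=6$, choose homogeneous generators $\theta^i$. Multiplication by $\Lambda_n$ is injective on any element outside $S\otimes\mathfrak m$. Applying this to an even element shows that each $\theta^i$ has degree $\pm1$ and each $\theta^i\theta^j$ has degree zero. Hence $n\le2$. If $S$ had an odd part, it would contain both degrees, and multiplication by $\theta^1$ would produce degree $\pm2$. So $S$ is even, and (4.2) excludes $n=1$.

The odd parts of these $N=6$ summands generate a nilpotent algebra, so $\pi$ kills the non-abelian summands of $P''$. By (F1), their total index is at most the rank of the abelian part of $P''$. A pair $A\oplus\sigma A$ has index $\dim S\geq3$, contrary to (2.3).

**Step 5: the action is coinduced.** We use the argument of [16]. The stabilizer $\mathfrak b\subset\mathfrak s$ of $S\otimes\mathfrak m$ contains $\mathfrak s_{\bar0}$ and has codimension $r\le2$. Reduction modulo $\mathfrak m$ induces an equivariant homomorphism
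$$A\longrightarrow\operatorname{Hom}_{U(\mathfrak b)}(U(\mathfrak s),S).$$
It is injective because $A$ is minimal. The two sides have dimensions $4\dim S$ and $2^r\dim S$, so $r=2$ and the map is an isomorphism. The odd part of $\mathfrak b$ is a summand $P_b$ of $P'$, with a complement $P_a$ of rank one. All derivations of $S$ are inner, so $A=S_\rho$.

**Step 6: signatures.** The summands $S_\rho$ have total index at most one. For $N=5$ this was noted above. For $N=6$, $P_a$ is abelian, so (2.3) leaves abelian rank at most one for $P''$.

Let $S$ be even. The signature of $A_{\bar1}$ is that of the invariant form on the real form of $S$. Index zero gives type (b). Index one forces $sl(2,\mathbb R)$ with its compact direction positive. In that case $\pi(P'')$ is positive of rank one by (F1). If $P_a$ were non-abelian, we would have $N=5$, $P'=P_a$ and $[P',P'']=0$. This is impossible because $S_\rho$ has no odd invariants. So $P_a$ is abelian.

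By (F2), the coefficients of the elements $a_i\theta^i\in\pi(P'')$ lie in $S^\rho$. If $\rho\neq0$, this centralizer is one-dimensional, and positivity makes it a compact Cartan subalgebra. It then contains the image of $\rho$. This is type (c).

Finally, let $S=osp(1|2)$. The odd part of $S\otimes\mathfrak m$ is orthogonal to the isotropic space $S_{\bar1}\otimes\mathfrak m^2$, so it is negative semidefinite. The positive space $\pi(P'')$ therefore maps onto $S_{\bar1}$. Thus $P''$ is non-abelian and commutes with $P'$. This gives $S_{\bar1}\subset S^\rho$, so $\rho=0$ and $\pi(P'')=S_{\bar1}\otimes1$. Positivity requires $\int1\neq0$, so $P'=osp(1|2)$. This is type (d). $\square$

## 5. $N=5$ gauged supergravities with $AdS_3$ vacua

Label the irreducible $osp(1|4)$-modules by integers $l_1\geq l_2\geq0$, and use the same Young diagram labels for $USp(4)$. By appendix B, the nontrivial modules allowed in (a) are
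$$\begin{array}{ll}
\text{odd part}&\text{even part}\\ \hline
(l_1-1,l_2)\oplus(l_1,l_2-1)\quad&(l_1,l_2)\oplus(l_1-1,l_2-1)\\
(l,0)&(l-1,0)
\end{array}\tag{5.1}$$
Here $l_1,l\geq1$, and non-dominant labels are omitted. The multiplicity is arbitrary if the odd part is spinorial, and even otherwise.

**Corollary 1.** *An $N=5$ gauging has a $(5,0)$ vacuum if and only if it is the sum of one of the following blocks, contained in $USp(4,k_0)$, and any negative definite system of complex dimension $k-k_0$.*

| gauge group | $k_0$ |
|---|---|
| $USp(4,2s)$, $s\geq0$ | $2s$ |
| $SO(1,q)\times USp(4)$, $q\geq1$ | $4q$ |
| $SO(5,1)\times SO(1,1)$ | $4$ |
| $SO(5,\mathbb C)$ | $4$ |
| $SO(5)\ltimes(\mathbf T^{10},\hat{\mathbf T}^{\nu})$ | $4+\dim W$ |

*In the last row $\mathfrak w$ is any sum of modules (5.1), and $\nu=\dim\mathfrak w_{\bar0}$. The generators $\hat{\mathbf T}^\nu$ close into $\mathbf T^{10}$.*

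*Proof.* By table 2 and lemma 1, one block has vacuum $osp(1|4)$ and the others have index zero. The complex case is (3.1). In the extended case $P'=P$ has no summand of rank one, so only type (a) occurs.

In a simple block, conjugate $[P,P]$ into the maximal compact subalgebra preserving $P_0$. Orthogonal projection identifies $P$ and $P_0$ as $[P,P]$-modules. The maximal compact subalgebra must therefore act on $P_0$ as $usp(4)$. Table 1 leaves the first three entries, and each of them has $P_0=osp(1|4)$. $\square$

The theory of [4] is the last entry with $\mathfrak w=0$. It is the only non-reductive gauging with a $(5,0)$ vacuum for $k\le4$. The next one is $SO(5)\ltimes(\mathbf T^{10},\hat{\mathbf T}^{8})$ at $k=6$. Gauge groups of this nilpotent type are known from Kaluza–Klein supergravity on $AdS_3\times S^3$ [17].

Type (b) gives new non-chiral vacua. Take $P'=osp(1|2)$, $\rho=0$ and any compact simple group $K$, and add a positive ungauged block. The result has a $(4,1)$ vacuum, with gauge group
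$$(SU(2)\times K)\ltimes\mathbf T^{\,3+\dim K},\qquad k=2+2\dim K .$$
By [2], it is equivalent to a Yang–Mills gauged supergravity with group $SU(2)\times K$.

A gauging may have several vacua. Add to a simple positive block a copy whose form is multiplied by $-t$, with $0<t<1$. The diagonal is a second vacuum, with coupling multiplied by $(1-t)^{-1}$. For $osp(1|4)$, this gives a $(5,0)$ vacuum of the $SO(5)\times USp(4)$ theory outside the scalar sector studied in [4].

The same construction gives a check. Applied to one $osp(1|2)$ summand of the $SO(4)\times USp(2)$ theory, it multiplies $V_0$ by $\big(\frac{2-t}{2-2t}\big)^2$. For $t=-2g_1/g_2$ this is $(g_1+g_2)^2/(2g_1+g_2)^2$, the ratio between the two $(4,1)$ critical points found in [4].

## 6. $N=6$ gauged supergravities with $(6,0)$ vacua

**Corollary 2.** *An $N=6$ gauging has a $(6,0)$ vacuum with R-symmetry $SO(6)$ if and only if it is the sum of a negative definite graded system and one of the following blocks, written in $U(4,k_0)$.*

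| gauge group | $k_0$ |
|---|---|
| $U(4,q)$, $q\geq0$ | $q$ |
| $S(U(4)\times U(1,s))$, $s\geq1$ | $4s$ |
| $Sp(8,\mathbb R)\times U(1)$ | $4$ |
| $GL(4,\mathbb C)$ | $4$ |
| $U(4)\ltimes(\mathbf T^{16},\hat{\mathbf T}^\nu)$ | $4+\frac12\dim W$ |

*For $s=3$ the $U(1)$ acts trivially. In the last row $\mathfrak w$ is built from the modules (B.3).*

The proof is that of corollary 1, with $P=sl(4|1)$ and with $su(4)$ acting on $P_0\cap E$.

The smallest non-reductive example has $k=4$ and $\mathfrak g=sl(4|1)\otimes\mathbb C[\epsilon]/(\epsilon^2)$. On Hermitian matrices, the embedding tensor of $sl(n|1)$ is proportional to
$$\operatorname{tr}X^2-(\operatorname{tr}X)^2 .\tag{6.1}$$
Choose a trace-orthonormal basis $J_0,J_1,\dots,J_{15}$ with $J_0=\frac12\mathbf 1$. Then (6.1) is $\sum_{a=1}^{15}J_a\otimes J_a-3J_0\otimes J_0$.

Put $t_a=\epsilon J_a$. In the basis $(1,\epsilon)$, the form of the double extension is $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Inverting it and removing the central generator $J_0$ gives
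$$\Theta=g\Big[\sum_{a=1}^{15}\big(J_a\otimes t_a+t_a\otimes J_a-t_a\otimes t_a\big)+3\,t_0\otimes t_0\Big].\tag{6.2}$$
This gauges $(SO(6)\ltimes\mathbf T^{15})\times\mathbb R\subset SU(4,4)$ and has a $(6,0)$ $AdS_3$ vacuum.

The linear constraint ties the term $t_a\otimes t_a$ to $t_0\otimes t_0$. The singlet translation $t_0$ was not included in the ansatz of [4]. This explains why the translation–translation coupling had to vanish there.

## 7. Conclusions and discussions

We have solved the embedding tensor constraints for all $N=5,6$ gaugings with a maximally supersymmetric $AdS_3$ vacuum, and for all $N=5$ gaugings with a maximally supersymmetric Minkowski vacuum. The list is exhaustive, but we have not removed all isomorphisms among its entries or counted the vacua of each gauging. The $N=6$ Minkowski vacua with abelian $P$ are not covered.

It would be interesting to compute the mass spectra of the new vacua and the RG flows between them. Another open question is which extended blocks, in particular (6.2), arise from consistent truncations of string or M-theory.

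## A. Useful formulae

**Traces for $N=6$.** When $[E,E]=0$, equation (2.1) says that $\Theta\in\Lambda^2E\otimes\Lambda^2E^*$. Removing traces is injective on this space, since $\mathbf 1\otimes B+B\otimes\mathbf 1$ vanishes on $\mathrm{Sym}^2E$ only for $B=0$. The image consists of the representations $\mathbf 1$, adjoint and $[0,1,0,\dots,0,1,0]$. These are exactly the ones allowed in [1].

The quadratic constraints also agree. The constraint of [1] requires invariance under contractions of $\Theta$ with traceless parameters. These generators then preserve the contraction $R$ of $\Theta$ with the trace. So $R$ commutes with every generator appearing in $\Theta$, and it preserves $\Theta$ too.

**The vacuum condition.** Maximal supersymmetry requires $A_{2j}^{IJ}=0$. This tensor is linear in $T^{IJ}{}_j$, and its antisymmetric part is $\frac2NT^{IJ}{}_j$ [1]. The condition is therefore $T^{IJ}{}_j=0$. It implies stationarity, and the quadratic identity of [1] gives $A_1^2=-\frac14V_0\mathbf 1$.

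For $N=5$, $T^{IJ}{}_j$ is $\Theta(P,P,P,P^\perp)$. For $N=6$, its vanishing gives $\Theta_{a\bar b c\bar r}=\delta_{a\bar b}\xi_{c\bar r}$, where $a,b,c$ label $P\cap E$ and $r$ labels its complement. Antisymmetry in $a,c$ forces $\xi=0$. In both cases we obtain (2.2).

**Chirality.** The gravitino mass matrix is [1]
$$A_1^{IJ}=-\frac4{N-2}T^{IM,JM}+\frac{2\,\delta^{IJ}}{(N-1)(N-2)}T^{MN,MN}.$$
By the linear constraint, $T^{IJ,KL}$ is determined by $A_1$ and a four-form. If $A_1$ is diagonal with eigenvalues $a_I$, then
$$T^{IJ,IJ}=-\tfrac14(a_I+a_J)\qquad(I\neq J,\ \text{no sum}).$$

For a simple $P$ in table 2, $T$ is nonzero. It is supported on, and invariant under, $so(p)\oplus so(N-p)$, where $(p,N-p)$ is the stated chirality. There is no invariant four-form in these cases. So $A_1$ is nonzero and scalar on each factor, and the vanishing mixed components make the two eigenvalues opposite.

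For two rank-one summands in $N=5$, $T^{12,12}\propto g+g'$ and $T^{15,15}=0$. For the remaining $N=6$ cases we use (6.1). With $sl(3|1)$, $U(3)$ invariance gives $A_1\propto\mathbf 1$, and $T$ is nonzero on $\operatorname{diag}(1,1,-1,-1)$. With two rank-two summands, $T$ takes the values $\mp2(g+g')$ on $\operatorname{diag}(1,1,-1,-1)\in so(2)$ and $\operatorname{diag}(1,-1,1,-1)\in so(4)$. This proves table 2.

## B. Relevant representations

On a module of type (a), the Hermitian form $h(u,v)=\langle u,\sigma v\rangle$ satisfies
$$h(xu,v)=(-1)^{|u|}h(u,(Jx)v),\qquad x\in P'.$$
These are grade star representations in the sense of [18]. Write $\|u\|^2=h(u,u)$. If $y=Jx$, $xu=0$ and $[x,y]u=cu$, then
$$\|yu\|^2=-(-1)^{|u|}c\,\|u\|^2 .\tag{B.1}$$

A finite-dimensional irreducible module $L$ has such a form, unique up to scale, exactly when its highest weight is real. The form is definite on each irreducible $\mathfrak s_{\bar0}$-constituent of multiplicity one. If $L_{\bar1}$ is definite, and for $N=6$ the degrees are the allowed ones, then $L\oplus L^*$ is of type (a). The module $L$ can occur alone exactly when it has an invariant supersymmetric form of degree zero.

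Choose weight vectors $x_j$ and $y_j=Jx_j$ spanning $P'$, with the $x_j$ killing the highest vector $v$. On the abelian part, choose them to diagonalize the central character.

### B.1 $N=5$ theory

Let $L^+$ be the part with the parity of $v$, and $L^-$ the other part. Either may be declared odd. By the Poincaré–Birkhoff–Witt theorem, $L^+$ is generated over $\mathfrak s_{\bar0}$ by $v$ and $y_2y_1v$, and $L^-$ by $y_1v$ and $y_2v$.

If $P'$ has rank one, both parts are irreducible, hence definite. If it has two rank-one summands, put $[x_j,y_j]v=c_jv$. By (B.1), $L^-$ is definite exactly when $c_1c_2\geq0$, and $L^+$ exactly when $c_1c_2\le0$.

For $osp(1|4)$ and $sl(2|1)$, rescale the $y_j$ by a common real factor so that $E_{ij}=[x_i,y_j]$ obey the $gl(2)$ relations. Put $E_{jj}v=l_jv$. Then $[E_{12},y_1]=-y_2$, and the highest vectors of $L^-$ are
$$y_2v,\qquad y_1v+\frac{E_{21}y_2v}{l_1-l_2+1}.$$
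Up to a common factor, their norms are
$$l_2,\qquad l_1-\frac{l_2}{l_1-l_2+1}=\frac{(l_1-l_2)(l_1+1)}{l_1-l_2+1}.$$
Commuting $x_1x_2$ through $y_2y_1$ gives, up to a positive factor,
$$\frac{\|y_2y_1v\|^2}{\|v\|^2}=\begin{cases}-(l_1l_2-l_1+l_2)&\text{for }osp(1|4),\\ -l_2(l_1+1)&\text{for }sl(2|1).\end{cases}\tag{B.2}$$

For $osp(1|4)$, $L^-$ is always definite, while $L^+$ is indefinite for $l_2\geq1$. For $l_2=0$ we have $y_2v=0$, so $L^+$ is irreducible. This gives (5.1). These modules are self-dual, and the invariant form is symplectic on the spinorial part, which gives the multiplicity rule.

For $sl(2|1)$, the $l_j$ are real with $l_1-l_2\in\mathbb Z_{\geq0}$. The part $L^+$ is definite exactly when $l_2(l_1+1)\le0$. The part $L^-$ is definite exactly when $l_2(l_1+1)\geq0$ or $l_1=l_2$.

### B.2 $N=6$ theory

A nontrivial $L$ must occupy two or three degrees. With two degrees, either may be odd. With three, the odd part consists of the two outer ones. The outer degrees are irreducible $\mathfrak s_{\bar0}$-modules.

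Take the $x_j$ in degree one, ordered by increasing weight, and perform the odd reflections [19]. Starting from $v_0=v$, define $c_j$ by $[x_j,y_j]v_{j-1}=c_jv_{j-1}$. Set $v_j=y_jv_{j-1}$ if $c_j\neq0$, and $v_j=v_{j-1}$ otherwise. The last vector lies in the lowest degree.

The number of occupied degrees is therefore one more than the number of nonzero $c_j$. If there are two nonzero values $c,c'$, then (B.1) gives the relative norm $-cc'$ for the outer degrees. Hence *a nontrivial $L$ is allowed exactly when at most one $c_j$ is positive and at most one is negative.*

For $sl(4|1)$, let $m_1\geq\dots\geq m_4$ be the eigenvalues of $E_{ii}+E_{55}$ on $v$. The steps run through $i=4,3,2,1$. Up to a common factor, each $c$ equals $m_i$ plus the number of earlier nonzero steps. If $m_4>0$, the first two steps are positive, which is excluded. If $m_4=0$, the criterion forces $m_3=m_2=0$. If $m_4<0$, it forces $m_3=m_2=-1$. The allowed highest weights are thus
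$$(a+1,0,0,0)\quad\text{and}\quad(a-1,-1,-1,-1-b),\qquad a,b\in\mathbb Z_{\geq0}.\tag{B.3}$$
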